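\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ts}{\otimes}
\newcommand{\mE}{\mathsf{E}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Supports of straightening relations in quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all monomials occurring in the Levendorskii--Soibelman relations, for every reduced decomposition in the classical types and in type $\tt G_2$. Our criterion is necessary in all types, and sufficient in exactly these. We also show that a conjecture of Fang, Fourier and Reineke on these monomials holds for quivers of type $\tt A$, $\tt D$, $\tt E_6$ and fails for all quivers of type $\tt E_7$, $\tt E_8$.
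\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide which monomials occur in the straightening relations of a quantized enveloping algebra.

A reduced decomposition of the longest element in the Weyl group of a simple Lie algebra $\g$ provides quantum PBW root vectors $F_{\beta_1},\ldots,F_{\beta_N}$. By Levendorskii and Soibelman \cite{LS}, the $q$-commutator of two of them is a combination of monomials in those lying in between. Fang, Fourier and Reineke \cite{FFR} asked which coefficients are non-zero. They found one such coefficient for each pair of consecutive occurrences of a letter in the decomposition. This embeds the quantum degree cone into a negative tight monomial cone. They conjectured that the two cones are equal, and proved it for decompositions adapted to a quiver. For the latter they also conjectured that the monomials can be read off from dimension vectors and the order on the Auslander--Reiten quiver alone.

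Our first main result (Theorem \ref{Thm:main}) answers their question for all reduced decompositions and all pairs of root vectors in types $\tt A$, $\tt B$, $\tt C$, $\tt D$ and $\tt G_2$. A monomial defines a path in the root lattice, and it occurs precisely when this path stays in an explicit monoid. We also find the order of vanishing of its coefficient at $q=1$. The condition is necessary in every type, and the equality of the two cones is a by-product. In types $\tt F_4$ and $\tt E$ the condition is not sufficient, and in type $\tt E$ no condition on the individual points of the path describes the answer. In these types we obtain bounds from both sides and an exact test in a fundamental module, but no combinatorial description.

Our second main result (Theorem \ref{Thm:quiver}) settles the conjecture on quivers. It is true in types $\tt A$, $\tt D$, $\tt E_6$, and false for every orientation of $\tt E_7$ and $\tt E_8$.

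The closest other work concerns the limit $q\to1$. Elek and Lu \cite{EL} express the Poisson bracket in Bott--Samelson coordinates through root strings, and our root paths are the counterpart of the terms in their formula. Lu and Matviichuk \cite{LM} recover this bracket by deforming its log-canonical part, which is a semiclassical analogue of the equality of cones. Carotenuto, Hohlweg and Papi \cite{CHP} use the orthogonality of PBW bases and the structure constants of $\g$ to detect terms in coproducts of root vectors; Proposition \ref{Prop:coeff} rests on the same principle. The quantum relations, however, contain monomials which are invisible in the Poisson bracket, already in type $\tt B_3$. We control them by cutting a path in two with an $R$-matrix. For earlier use of $R$-matrices and extremal vectors in the study of these algebras, see \cite{Y}.

Section \ref{s2} contains the statement and the proof of Theorem \ref{Thm:main}. In Section \ref{s3} we apply it to $q$-commuting root vectors and to quantum degree cones. Section \ref{s4} deals with quivers.

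\section{Monomials in the commutation relations}\label{s2}

\subsection{Notation}
Let $\g$ be a simple Lie algebra with roots $\Phi$, positive roots $\Phi_+$, simple roots $\alpha_i$ (numbered as in \cite{Bou}) and fundamental weights $\varpi_i$. Short roots have $(\alpha,\alpha)=2$. We set $d_\alpha=(\alpha,\alpha)/2$, $q_\alpha=q^{d_\alpha}$, $d_i=d_{\alpha_i}$, $q_i=q_{\alpha_i}$, and $s_i(\alpha_j)=\alpha_j-a_{ij}\alpha_i$. The algebra $U_q(\g)=U^-U^0U^+$ over $\mathbb Q(q)$ and Lusztig's automorphisms $T_i$ are those of \cite{FFR,J}.

Fix a reduced decomposition $\underline w_0=s_{i_1}\cdots s_{i_N}$, and let
$$w_t=s_{i_1}\cdots s_{i_t},\qquad \beta_t=s_{i_1}\cdots s_{i_{t-1}}(\alpha_{i_t}),\qquad F_{\beta_t}=T_{i_1}\cdots T_{i_{t-1}}(F_{i_t}).$$
The $E_{\beta_t}$ are defined in the same way. For $k<\ell$, the Levendorskii--Soibelman formula reads
\begin{equation}\label{Eq:LS}
F_{\beta_\ell}F_{\beta_k}-q^{-(\beta_k,\beta_\ell)}F_{\beta_k}F_{\beta_\ell}=\sum_{\bn}c(\bn)\,F_{\beta_{k+1}}^{(n_{k+1})}\cdots F_{\beta_{\ell-1}}^{(n_{\ell-1})},
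\end{equation}
with $c(\bn)\in\mathbb Z[q^{\pm1}]$. The sum runs over the tuples of non-negative integers with $\sum n_s\beta_s=\beta_k+\beta_\ell$, which we call \emph{balanced}. We write $|\bn|=\sum n_s$.

\subsection{Admissible paths}
Fix $k<\ell$. Let $h'(\gamma)$ be the coefficient of $\alpha_{i_k}$ in $w_k^{-1}\gamma$, and let $h(\gamma)$ be the coefficient of $\alpha_{i_\ell}$ in $w_{\ell-1}^{-1}\gamma$. We call $(h'(\gamma),h(\gamma))$ the \emph{bidegree} of $\gamma$, and set
$$\Gamma=\{\gamma\in\Phi\mid h'(\gamma)>0,\ h(\gamma)>0\}.$$
The \emph{path} of a balanced tuple $\bn$ is the sequence
$$\gamma_t=-\beta_k+\sum_{k<s\le t}n_s\beta_s,\qquad k\le t<\ell.$$
It leads from $-\beta_k$ to $\beta_\ell$. We call $\bn$ a \emph{root path} if every $\gamma_t$ is a root, and \emph{admissible} if every $\gamma_t$ is a sum of elements of $\Gamma$, with repetitions allowed.

For $k<s<\ell$, the root $w_k^{-1}\beta_s$ is positive and $w_{\ell-1}^{-1}\beta_s$ is negative. Hence $h'(\beta_s)\ge0\ge h(\beta_s)$, and
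\begin{equation}\label{Eq:mono}
1=h'(\gamma_k)\le\cdots\le h'(\gamma_{\ell-1}),\qquad h(\gamma_k)\ge\cdots\ge h(\gamma_{\ell-1})=1.
\end{equation}
In particular, root paths are admissible.

\begin{theorem}\label{Thm:main}
Let $\underline w_0$ be any reduced decomposition, $k<\ell$, and $\bn$ a balanced tuple.
\begin{enumerate}
\item If $c(\bn)\ne0$, then $\bn$ is admissible. If $\bn$ is a root path, then $c(\bn)\neq0$, and its order of vanishing at $q=1$ is $|\bn|-1$.
\item If $\g$ is of classical type or of type $\tt G_2$, then
$$c(\bn)\ne0\iff\bn\text{ is admissible}.$$
For an admissible tuple which is not a root path, the order of vanishing is $|\bn|$.
\item In each of the types $\tt F_4$, $\tt E_6$, $\tt E_7$, $\tt E_8$, this equivalence fails for some $\underline w_0,k,\ell,\bn$. In type $\tt E$ one can choose $\underline w_0,k,\ell$ such that the support of \eqref{Eq:LS} is not of the form $\{\bn\mid\gamma_t\in S_t\text{ for all }t\}$, for any sets $S_t$.
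\end{enumerate}
\end{theorem}

The proof occupies the remainder of this section.

\subsection{Preparations}
We use the following results from \cite[6.12--6.17, 7.3, 8.29--8.30]{J}. The coproduct satisfies $\Delta(F_i)=F_i\ts K_i^{-1}+1\ts F_i$.

\begin{enumerate}
\item[(J1)] There is a pairing of $U^-U^0$ with $U^+$ such that $(y,xx')=(\Delta(y),x'\ts x)$ and $(yK_\mu,x)=(y,x)$. There are linear maps $r_i,r_i':U^+\to U^+$ such that, for $y\in U^-$ and $x\in U^+$,
$$(yF_i,x)=-\frac{(y,r_i(x))}{q_i-q_i^{-1}},\qquad xF_i-F_ix=\frac{r_i(x)K_i-K_i^{-1}r_i'(x)}{q_i-q_i^{-1}}.$$
\item[(J2)] For any reduced decomposition, let $F^{\ba}$ and $E^{\ba}$ be the PBW monomials with factors in \emph{decreasing} order. Then $(F^{\ba},E^{\mathbf b})=0$ for $\ba\ne\mathbf b$, and up to a power of $q$,
$$(F^{\ba},E^{\ba})=\prod_{\gamma\in\Phi_+}\frac{[a_\gamma]_{q_\gamma}!}{(q_\gamma^{-1}-q_\gamma)^{a_\gamma}}.$$
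\item[(J3)] For finite dimensional simple modules $L,L'$ of type $1$, there is a module map $R:L'\ts L\to L\ts L'$ which is given on weight vectors, up to a power of $q$ depending on their weights, by
$$R(x'\ts x)=\sum_{\ba}\frac{F^{\ba}x\ts E^{\ba}x'}{(F^{\ba},E^{\ba})}.$$
The sum does not depend on the reduced decomposition.
\end{enumerate}

Let $\mathbb A$ be the ring of rational functions regular at $q=1$. The sign $\doteq$ means equality up to a unit of $\mathbb A$. The standard $\mathbb A$-form of a simple module specializes at $q=1$ to the corresponding $\g$-module. The operators $E_\gamma,F_\gamma$ then become root vectors whose bracket is the coroot $\gamma^\vee$.

\emph{Until the end of this section we transport all weights by $w_k^{-1}$}, keeping the names $\gamma_t,h,h',\Gamma$. Put $i=i_k$, $j=i_\ell$ and $\sigma_s=w_k^{-1}\beta_s$. Then $\gamma_k=\alpha_i$ and $\gamma_{\ell-1}=\sigma_\ell$, the form $h'$ is the coefficient of $\alpha_i$, and $\Gamma\subset\Phi_+$. Complete $s_{i_{k+1}}\cdots s_{i_N}$ to a reduced decomposition of the longest element, and let $F_{\sigma_s},E_{\sigma_s}$ ($s>k$) be its root vectors. We write
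$$F^{\bn}=F_{\sigma_{\ell-1}}^{n_{\ell-1}}\cdots F_{\sigma_{k+1}}^{n_{k+1}}=F^{>t}F^{\le t},$$
where $F^{\le t}$ collects the factors with $s\le t$.

Let $L$ and $L'$ be the simple modules of highest weights $\varpi_j$ and $\varpi_i$. Put $w=w_k^{-1}w_{\ell-1}$ and $\lambda=w\varpi_j$. Let $v\in L$ and $v'\in L'$ generate the weight spaces of weights $\lambda$ and $\varpi_i$ in the $\mathbb A$-forms. Let $\xi$ be the linear form on $L'$ taking the coefficient of $v'$. No weight of $L$ is longer than $\lambda$, and $(\lambda,\gamma)=d_jh(\gamma)$. Therefore
\begin{equation}\label{Eq:norm}
L_{\lambda-\gamma}\ne0\ \Longrightarrow\ (\gamma,\gamma)\le2d_jh(\gamma),
\end{equation}
and likewise for $L'$ and $h'$. In particular $F_{\sigma_s}v=0$ for $k<s<\ell$. The vector $F_{\sigma_\ell}v$ generates the extremal weight space of weight $\lambda-\sigma_\ell$ in the $\mathbb A$-form, so we can define $\zeta(\bn)\in\mathbb A$ by
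$$F^{\bn}F_i\,v=\zeta(\bn)\,F_{\sigma_\ell}v.$$

\begin{proposition}\label{Prop:coeff}
Let $\bar c(\bn)$ be the image of $c(\bn)$ under $q\mapsto q^{-1}$. Then
$$\bar c(\bn)\doteq(q-1)^{|\bn|-1}\zeta(\bn).$$
In particular, $c(\bn)\ne0$ if and only if $F^{\bn}F_iv\ne0$.
\end{proposition}

\begin{proof}
The anti-automorphism exchanging $E_m$ with $F_m$ and inverting $K_m$ and $q$ commutes with all $T_m$. Apply it to \eqref{Eq:LS}, and then apply $T_{i_k}^{-1}\cdots T_{i_1}^{-1}$. Since $T_i^{-1}(E_i)=-K_i^{-1}F_i$ and $(\beta_k,\beta_\ell)=-(\alpha_i,\sigma_\ell)$, we get
$$K_i^{-1}(E_{\sigma_\ell}F_i-F_iE_{\sigma_\ell})=\sum_{\bn}\bar c(\bn)E_{\sigma_{\ell-1}}^{(n_{\ell-1})}\cdots E_{\sigma_{k+1}}^{(n_{k+1})}.$$
This lies in $U^+$. By (J1) and the triangular decomposition, it equals $r_i(E_{\sigma_\ell})/(q_i-q_i^{-1})$ up to a power of $q$. Pairing with $F^{\bn}$ gives
$$\bar c(\bn)(F^{\bn},E^{\bn})\doteq(F^{\bn}F_i,E_{\sigma_\ell}).$$
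The roots $\sigma_s$ with $s\ge\ell$ lie in the positive system $w\Phi_+$, in which $\sigma_\ell$ is simple. Hence every PBW monomial of the same weight as $F_{\sigma_\ell}$, other than $F_{\sigma_\ell}$ itself, ends with a factor $F_{\sigma_s}$, $s<\ell$. Such a monomial kills $v$ and is orthogonal to $E_{\sigma_\ell}$. Thus $(F^{\bn}F_i,E_{\sigma_\ell})=\zeta(\bn)(F_{\sigma_\ell},E_{\sigma_\ell})$, and (J2) finishes the proof.
\end{proof}

We need one more reduced decomposition. Let $\phi=h-\epsilon\,\mathrm{ht}$, where $\mathrm{ht}$ is the height and $\epsilon>0$ is small, and let $C$ be large. The subsets $\{\phi<0\}\subset\{\phi-Ch'<0\}$ of $\Phi_+$ are nested inversion sets. Hence some reduced decomposition lists first the positive roots with $h\le0$, then the elements of $\Gamma$, and finally the remaining roots, on which $h'=0$. We denote its PBW monomials by $\tilde F^{\ba}$ and $\tilde E^{\ba}$.

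\begin{proposition}\label{Prop:cut}
For every $k\le t<\ell$,
\begin{equation}\label{Eq:cut}
(q-1)\,F^{\bn}F_iv\doteq\sum_{\ba}\frac{\xi(\tilde E^{\ba}F^{\le t}F_iv')}{(\tilde F^{\ba},\tilde E^{\ba})}\;F^{>t}\tilde F^{\ba}v,
\end{equation}
where the sum is over the $\ba\in\mathbb N^\Gamma$ with $\sum a_\gamma\gamma=\gamma_t$.
\end{proposition}

\begin{proof}
Define $\Psi:L'\to L$ by $\Psi(x')=(1\ts\xi)R(x'\ts v)$. We first show that on weight vectors $\Psi$ commutes with $F_{\sigma_s}$, $k<s<\ell$, up to powers of $q$.

Let $B$ be the algebra generated by these $F_{\sigma_s}$, and let $D$ be the algebra generated by the $E_{\sigma_s}$ with $s\ge\ell$. By \eqref{Eq:LS}, both are spanned by PBW monomials in their generators. By (J2), the orthogonal of $B$ in $U^+$ is the right ideal $D_+U^+$, where $D_+$ is the augmentation ideal of $D$. Now (J1) gives the well-known coideal property $\Delta(B)\subset U^-\ts BU^0$. As the generators of $B$ kill $v$, we obtain
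$$F_{\sigma_s}(x'\ts v)=F_{\sigma_s}x'\ts K_{\sigma_s}^{-1}v.$$
On the other hand $\xi F_m=0$ for all $m$, so $(1\ts\xi)\Delta(F_{\sigma_s})=F_{\sigma_s}\ts\xi K_{\sigma_s}^{-1}$. Since $R$ is a module map, the claim follows.

By (J3) we have $\Psi(F_iv')\doteq(q-1)F_iv$. Therefore
$$(q-1)F^{\bn}F_iv\doteq F^{>t}\,\Psi(F^{\le t}F_iv').$$
We evaluate $\Psi$ by (J3), using $\tilde F^{\ba}$ and $\tilde E^{\ba}$. Only tuples of weight $\gamma_t$ contribute. If $\ba$ involves a root with $h\le0$, the rightmost factor of $\tilde F^{\ba}$ kills $v$ by \eqref{Eq:norm}. If $\ba$ involves a root listed after $\Gamma$, then $\xi$ vanishes on the image of the leftmost factor of $\tilde E^{\ba}$, for the same reason. The remaining terms give \eqref{Eq:cut}.
\end{proof}

We end with two observations at $q=1$. For $\gamma\in\Phi$, let $f_\gamma=e_{-\gamma}\in\g$ be a root vector of weight $-\gamma$. We keep the names $v,v',\xi$ after specialization.

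\begin{lemma}\label{Lem:classical}
Let $\bn$ be balanced and $k<s<\ell$.
\begin{enumerate}
\item Let $M$ be a finite dimensional $\g$-module whose non-zero weights have multiplicity one. If $-\gamma_{s-1}$ and $-\gamma_s$ are weights of $M$, then $f_{\sigma_s}^{n_s}M_{-\gamma_{s-1}}=M_{-\gamma_s}$.
\item If $a,b\in\Gamma$, $h(a)=h(b)=1$ and $h(\sigma_s)=-1$, then $f_{\sigma_s}f_af_bv=[[f_{\sigma_s},f_a],f_b]\,v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The product $hh'$ is positive on $\gamma_s$ and non-positive on $\sigma_s$. Hence the $\sigma_s$-string through $-\gamma_s$ avoids $0$, and it carries a simple $\mathfrak{sl}_2$-module.

(2) The weights $\sigma_s+a$ and $\sigma_s+b$ have $h=0$, and they are non-zero because $h'>0$ on them. By \eqref{Eq:norm}, both $[f_{\sigma_s},f_a]$ and $f_{\sigma_s}f_b$ kill $v$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:main}: arbitrary type}\label{Sec:arb}
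If $\gamma_t$ is not a sum of elements of $\Gamma$, then the sum in \eqref{Eq:cut} is empty, and $c(\bn)=0$ by Proposition \ref{Prop:coeff}.

Since the $f_{\sigma_s}$ with $k<s<\ell$ kill $v$, the vector $F^{\bn}F_iv$ specializes, up to a non-zero scalar, to
\begin{equation}\label{Eq:ad}
\big((\ad f_{\sigma_{\ell-1}})^{n_{\ell-1}}\cdots(\ad f_{\sigma_{k+1}})^{n_{k+1}}f_{\alpha_i}\big)\,v.
\end{equation}
For a root path this is a non-zero multiple of $f_{\sigma_\ell}v$, by Lemma \ref{Lem:classical}(1) with $M=\g$. So $\zeta(\bn)$ is a unit, and part (1) is proved.

For the other two parts we extract the next term of $\zeta(\bn)$. Suppose that $\gamma_t$ is not a root. Then all tuples in \eqref{Eq:cut} have $|\ba|\ge2$. By (J2), $\zeta(\bn)$ vanishes at $q=1$, and the zero is simple if and only if
\begin{equation}\label{Eq:first}
\sum_{(a,b)\in\Gamma^2,\ a+b=\gamma_t}\xi(e_ae_bf^{\le t}f_{\alpha_i}v')\;f^{>t}f_af_bv\ \ne\ 0.
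\end{equation}
Here $e_a$ and $f_a$ are dual for a fixed invariant form on $\g$, which absorbs the factors $d_a$ coming from (J2). The sum over ordered pairs accounts for the factor $[2]!$ when $a=b$. Note that $f_a$ and $f_b$ commute.

Using the contravariant form on $L'$, we see that the summand of $(a,b)$ is non-zero if and only if both vectors
$$Y=f_{\sigma_{\ell-1}}^{n_{\ell-1}}\cdots f_{\sigma_{t+1}}^{n_{t+1}}f_af_b\,v,\qquad Y'=f_{-\sigma_{k+1}}^{n_{k+1}}\cdots f_{-\sigma_t}^{n_t}f_af_b\,v'$$
are non-zero. They are exchanged by running the path backwards and swapping $(h,v)$ with $(h',v')$. This symmetry preserves \eqref{Eq:mono}, \eqref{Eq:norm}, the proof of Lemma \ref{Lem:classical}, and the fact that all steps lie in an open half-space.

\subsection{Proof of Theorem \ref{Thm:main}: classical types and $\tt G_2$}
Let $\bn$ be admissible and not a root path. We have to prove \eqref{Eq:first} for some $t$ with $\gamma_t\notin\Phi$.

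In type $\tt G_2$ there is no such tuple. Indeed, before transport by $w_k^{-1}$ the positive roots are listed as
$$\alpha,\ \alpha+\beta,\ 2\alpha+3\beta,\ \alpha+2\beta,\ \alpha+3\beta,\ \beta,$$
or in the reverse order. A balanced tuple with one non-zero entry is a root path. The only other balanced tuple comes from $\alpha+(\alpha+3\beta)=(\alpha+\beta)+(\alpha+2\beta)$, and the intermediate point of its path is $\pm\beta$.

Now let $\g$ be classical. Coefficients of roots are at most $2$, so by \eqref{Eq:mono} both $h$ and $h'$ take values in $\{1,2\}$ on the path. A sum of elements of $\Gamma$ with $h=1$ or $h'=1$ is a root. Hence the bidegree $(2,2)$ occurs, say for $t_1\le t\le t_2$. The earlier points are roots of bidegree $(1,2)$, and the later points are roots of bidegree $(2,1)$. Both kinds exist by \eqref{Eq:mono}.

It follows that $\g$ is orthogonal or symplectic, and that $\alpha_i$ and $\alpha_j$ have coefficient $2$ in the highest root. Let $I$ be the set of weights of the natural module $\mathsf V$; it contains $0$ in type $\tt B$. The roots are the non-zero sums $x+y$ with $x,y\in I$, where $x\neq y$ in the orthogonal case. The forms $h$ and $h'$ take values in $\{0,\pm1\}$ on $I$. Let $I_{pr}\subset I$ be the subset of bidegree $(p,r)$.

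The sets $I_{11},I_{10},I_{01},I_{1,-1}$, together with half of $I_{00}\setminus\{0\}$, form a basis of the space of weights. The \emph{content} of a weight is the quadruple of its coordinate sums over these four sets. A root of bidegree $(0,0)$ lies in the span of one of the five sets and has content zero. So the content of $\gamma_t$ is constant for $t_1\le t\le t_2$.

Roots of bidegree $(1,1)$ lie in $I_{11}+I_{00}$ or in $I_{10}+I_{01}$, and those of bidegree $(2,2)$ lie in $I_{11}+I_{11}$. By admissibility, the content is $(1,1,1,0)$, $(2,0,0,0)$ or $(0,2,2,0)$. On the other hand $\gamma_{t_1-1}\in I_{11}+I_{01}$, and $\gamma_{t_1}-\gamma_{t_1-1}$ is a root of bidegree $(1,0)$. This root lies in
$$I_{10}+I_{00},\qquad I_{11}-I_{01}\qquad\text{or}\qquad I_{1,-1}+I_{01},$$
giving the content $(1,1,1,0)$, $(2,0,0,0)$ or $(1,0,2,1)$ respectively. Two cases remain.

\smallskip
\emph{Case 1: the content is $(1,1,1,0)$.} For $t_1\le t\le t_2$, the weight $\gamma_t$ is not a root, and its only decomposition in $\Gamma$ is
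$$\gamma_t=a_t+b_t,\qquad a_t\in I_{11}+I_{00},\quad b_t\in I_{10}+I_{01}.$$
We cut at $t=t_1$. By symmetry it suffices to show $Y\ne0$.

Each non-zero step between $t_1$ and $t_2$ changes one of $a_t,b_t$, and its root vector commutes with the root vector of the other one. As in Lemma \ref{Lem:classical}(1), $f_{\sigma_s}^{n_s}$ therefore sends $f_{a_{s-1}}f_{b_{s-1}}v$ to a non-zero multiple of $f_{a_s}f_{b_s}v$.

Write $a_{t_2}=x+u$ and $b_{t_2}=y+z$, with $x,y,z,u$ in $I_{11},I_{10},I_{01},I_{00}$ respectively. The next point lies in $I_{11}+I_{10}$. Comparing contents, the next step $\sigma$ lies in $-I_{01}+I_{00}$, so $\sigma=-z-u$. Both $a_{t_2}+\sigma=x-z$ and $\gamma_{t_2}+\sigma=x+y$ are roots. By Lemma \ref{Lem:classical}(2) we arrive at a non-zero multiple of $f_{x+y}v$. The rest of the path consists of roots, so $Y\ne0$ by Lemma \ref{Lem:classical}(1).

\smallskip
\emph{Case 2: the content is $(2,0,0,0)$.} For $t_1\le t\le t_2$ we have $\gamma_t\in I_{11}+I_{11}+\pi_t$, with $\pi_t$ in the span of $I_{00}$. The step leading to $\gamma_{t_1}$ lies in $I_{11}-I_{01}$, so $\pi_{t_1}=0$. By symmetry $\pi_{t_2}=0$. The non-zero increments of $\pi_t$ are positive multiples of positive roots, hence all $\pi_t$ vanish.

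Since $\bn$ is not a root path, $\g$ is orthogonal and $\gamma_t=2x$ for some $t$ and some $x\in I_{11}$. We cut at this $t$. The pairs in \eqref{Eq:first} are $(x+u,x-u)$ with $u\in I_{00}$, and there is at least one by admissibility. We show that all summands are equal and non-zero.

The sets $I_{10}$ and $I_{01}$ are non-empty, so neither $i$ nor $j$ is the spin node in type $\tt B$. Hence at $q=1$ we may realize $L$ and $L'$ in exterior powers of $\mathsf V$, with
$$v=\bigwedge_{h(y)=1}\mathsf e_y,\qquad v'=\bigwedge_{h'(y)=1}\mathsf e_y.$$
Here $(\mathsf e_y)_{y\in I}$ is a weight basis in which the invariant form is $\delta_{y,-z}$. Let $\mE_{y,z}$ be the matrix units, acting on exterior powers as derivations. Take $f_{x+u}=\mE_{-u,x}-\mE_{-x,u}$, and let $e_{x+u}$ be its transpose. These are dual for half the trace form, also when $u=0$. For every $u\in I_{00}$,
$$f_{x+u}f_{x-u}v=-\mE_{-x,x}v,\qquad f_{x+u}f_{x-u}v'=-\mE_{-x,x}v'.$$
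Transposing the second identity shows that $\xi e_{x+u}e_{x-u}$ is independent of $u$. So all summands in \eqref{Eq:first} are equal.

The matrices $\mE_{-y,z}+\mE_{-z,y}$ span a $\g$-submodule $M\cong S^2\mathsf V$ of $\mathfrak{gl}(\mathsf V)$. Its non-zero weights have multiplicity one, and they include all $-\gamma_s$. Write $\sigma_\ell=y+z$ with $y\in I_{11}$ and $z\in I_{10}$. By Lemma \ref{Lem:classical}(1), $Y$ is a non-zero multiple of
$$(\mE_{-y,z}+\mE_{-z,y})v=\mE_{-z,y}v\ne0.$$
By symmetry $Y'\ne0$. This proves part (2).

\begin{remark}
Root paths alone do not suffice. In type $\tt B_3$, let the decomposition begin with $(2,3,2,1,2,3,2)$, and let $k=1$, $\ell=7$. In standard coordinates, the monomial $F_{\beta_3}F_{\beta_5}$ has the path $\varepsilon_2-\varepsilon_3,\ 2\varepsilon_2,\ \varepsilon_1+\varepsilon_2$. It occurs because $\varepsilon_2\in\Gamma$.
\end{remark}

\subsection{Proof of Theorem \ref{Thm:main}: types $\tt F_4$ and $\tt E$}
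We write elements of the root lattice as strings of coefficients, and take $k=1$. The two words below are reduced, since the listed $\sigma_s$ are positive and different from $\alpha_i$. We complete them arbitrarily. A tuple with entries in $\{0,1\}$ is identified with its support.

In type $\tt F_4$, take the word $(2,3,2,1,2,4,3,2,3,4)$ and $\ell=10$. Then $\sigma_2,\ldots,\sigma_{10}$ are
$$0010,\ 0120,\ 1120,\ 1000,\ 0011,\ 1121,\ 1242,\ 0121,\ 1231,$$
and $h(\sum x_m\alpha_m)=2x_2-x_3$. The tuple $\{3,5,6\}$ has the path $0100,\ 0220,\ 1220,\ 1231$. The only point which is not a root is $0220$. As $0110\in\Gamma$, the tuple is admissible. But $\gamma=0220$ has $(\gamma,\gamma)=8$ and $2d_4h(\gamma)=4$. By \eqref{Eq:norm} and Proposition \ref{Prop:coeff}, the coefficient is zero.

In type $\tt E_6$, take $\ell=20$ and the word
$$(3,1,6,5,4,2,3,4,5,4,6,5,4,3,4,5,1,2,4,3).$$
Then $h(\sum x_m\alpha_m)=2x_3-x_1-x_5$, and the roots $\sigma_s$ are:
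$$\begin{array}{r|llllll}
s=2,\ldots,7&100000&000001&000011&000111&010111&101111\\
8,\ldots,13&111111&111211&000100&111221&000110&000010\\
14,\ldots,19&010110&010100&010000&011221&111210&111110\\
20&122321
\end{array}$$
Consider the following tuples and their paths:
$$\begin{array}{ll}
\bn_0=\{8,10,14\}:&001000,\ 112111,\ 112211,\ 122321;\\
\bn_1=\{8,10,12,16\}:&001000,\ 112111,\ 112211,\ 112321,\ 122321;\\
\bn_2=\{9,14\}:&001000,\ 112211,\ 122321.
\end{array}$$
The point $\gamma_t$ of $\bn_0$ agrees with that of $\bn_1$ for $t\le10$, and with that of $\bn_2$ for $t\ge10$. In view of part (1), it suffices to show that $c(\bn_0)=0$, while $c(\bn_1)$ and $c(\bn_2)$ are non-zero.

The tuple $\bn_2$ is a root path. For $\bn_1$ we cut at $t=8$. The only decomposition of $112111$ in $\Gamma$ is $a+b$ with $a=101000$ and $b=011111$, both of bidegree $(1,1)$. Since $a-\sigma_8$ and $a+b-\sigma_8$ are roots, the reversed form of Lemma \ref{Lem:classical}(2) gives $Y'\ne0$. As $f_{\sigma_{10}}$ and $f_{\sigma_{12}}$ commute, the same lemma gives
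$$Y=f_{\sigma_{16}}f_{\sigma_{10}}[[f_{\sigma_{12}},f_a],f_b]\,v.$$
This is non-zero, because $101110$, $112221$, $112321$ and $122321$ are roots. So $c(\bn_1)\ne0$.

Finally, $\sigma_{10}+\sigma_{14}=010210$ is not a combination of $\sigma_{11},\sigma_{12},\sigma_{13}$. By \eqref{Eq:LS}, the elements $F_{\sigma_{10}}$ and $F_{\sigma_{14}}$ commute up to a power of $q$, so
$$F^{\bn_0}F_3v\doteq F_{\sigma_{10}}\cdot F_{\sigma_{14}}F_{\sigma_8}F_3v.$$
The vector $F_{\sigma_{14}}F_{\sigma_8}F_3v$ has weight $\lambda-\gamma$ with $\gamma=122221$. Here $(\gamma,\gamma)=4$ and $h(\gamma)=1$, so it vanishes by \eqref{Eq:norm}. Thus $c(\bn_0)=0$.

The same word works in $\tt E_7$ and $\tt E_8$, as the relation takes place in the subalgebra of type $\tt E_6$. The proof of Theorem \ref{Thm:main} is complete.

\section{Commuting root vectors and quantum degree cones}\label{s3}

In this section $\g$ and $\underline w_0$ are arbitrary, and weights are no longer transported.

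\subsection{Root vectors which $q$-commute}

\begin{corollary}
The right hand side of \eqref{Eq:LS} is zero if and only if $\beta_k+\beta_\ell$ is not a sum of roots $\beta_s$ with $k<s<\ell$. Moreover, $c(\bn)\ne0$ for every balanced tuple with $|\bn|$ minimal.
\end{corollary}

\begin{proof}
It suffices to prove the second statement. By minimality and convexity of the order, no two roots occurring in $\bn$ add up to a root. The summands of $\sigma_\ell=\alpha_i+\sum n_s\sigma_s$, counted with multiplicity, can be ordered so that all partial sums are roots \cite[VI, \S1.6, Proposition 19]{Bou}. One of the first two summands must be $\alpha_i$. Hence the iterated bracket in \eqref{Eq:ad} is non-zero for some order of the operators $\ad f_{\sigma_s}$. These operators commute, so it is non-zero for the given order, and $\bn$ is a root path.
\end{proof}

\subsection{Comparison with the negative tight monomial cone}
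Let $p[1]$ be the next position after $p$ carrying the letter $i_p$. When it exists, put
$$\bv_p=\be_p+\be_{p[1]}+\sum_{p<s<p[1]}a_{i_s,i_p}\be_s\in\mathbb Z^N.$$
The negative tight monomial cone $\mathcal L^-_{\underline w_0}(\g^L)$ of the Langlands dual consists of the vectors pairing non-negatively with all $\bv_p$. The quantum degree cone $\mathcal D^q_{\underline w_0}(\g)$ consists of those pairing non-negatively with all $\be_k+\be_\ell-\bn$ such that $c(\bn)\ne0$. Their equality is \cite[Conjecture 1]{FFR}, and it needs only part (1) of Theorem \ref{Thm:main}.

\begin{corollary}\label{Cor:cone}
If $\bn$ is admissible, then $\be_k+\be_\ell-\bn\in\sum_p\mathbb N\bv_p$. Consequently $\mathcal D^q_{\underline w_0}(\g)=\mathcal L^-_{\underline w_0}(\g^L)$.
\end{corollary}

\begin{proof}
A root in $\Gamma$ lies in $w_k\Phi_+$ and in $w_{\ell-1}\Phi_+$. As the word is reduced, it lies in $w_t\Phi_+$ for $k\le t<\ell$. So $\mu_t=w_t^{-1}\gamma_t$ has non-negative coefficients. Set $\mu_t=0$ for all other $t$, and let $\mathbf m=\be_k+\be_\ell-\bn$. Then
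$$\mu_t=s_{i_t}\mu_{t-1}+m_t\alpha_{i_t}\qquad(1\le t\le N).$$
Let $\delta_p\ge0$ be the coefficient of $\alpha_{i_p}$ in $\mu_p$. This coefficient stays the same until the position $p[1]$, and it is zero if $p[1]$ does not exist, because $\mu_N=0$. Comparing coefficients of $\alpha_{i_t}$ in the recursion gives $\mathbf m=\sum\delta_p\bv_p$. This proves the first claim and the inclusion $\supseteq$.

For $\ell=k[1]$, the tuple $\be_k+\be_\ell-\bv_k$ has the root path $\gamma_t=w_t\alpha_{i_k}$, so it occurs. This is \cite[Theorem 3]{FFR}, and it gives the other inclusion.
\end{proof}

\section{Extensions of quiver representations}\label{s4}

\subsection{The conjecture}
Let $Q$ be a Dynkin quiver. Write $[M,M']=\dim\operatorname{Hom}(M,M')$, and let $\preceq$ be the order on indecomposables given by paths in the Auslander--Reiten quiver. For a decomposition adapted to $Q$, root vectors correspond to indecomposables and monomials correspond to modules.

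Let $U\prec V$ be indecomposable, and let $X$ be a module such that
\begin{equation}\label{Eq:hyp}
\mathbf{dim}\,X=\mathbf{dim}\,U+\mathbf{dim}\,V,\qquad U\prec Y\prec V\ \text{ for all indecomposable summands }Y\text{ of }X.
\end{equation}
Conjecture 2 of \cite{FFR} asserts that the monomial of $X$ then occurs in the $q$-commutator of the root vectors of $V$ and $U$. By \cite[Lemma 3]{FFR}, which rests on results of Bongartz \cite{B}, it occurs if and only if $X$ is a non-split extension of $V$ by $U$, and also if and only if
$$\delta(Z):=[Z,U\oplus V]-[Z,X]\ge0\quad\text{for all indecomposable }Z.$$
The strict inequality required there for some $Z$ holds automatically at $Z=V$.

\begin{theorem}\label{Thm:quiver}
If $Q$ has type $\tt A$, $\tt D$ or $\tt E_6$, then every $X$ satisfying \eqref{Eq:hyp} is an extension of $V$ by $U$. For every quiver of type $\tt E_7$ or $\tt E_8$ there are $U,V,X$ for which this fails.
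\end{theorem}

\subsection{Coordinates on the Auslander--Reiten quiver}
We use standard facts from \cite{ARS,H}. The Auslander--Reiten quiver is a convex subquiver of that of the derived category. The vertices of the latter are the pairs $(i,t)$, where $i$ is a node and the \emph{time} $t$ is an integer whose parity is given by a two-colouring of the nodes. The arrows are $(i,t)\to(j,t+1)$ for adjacent $i,j$. The translation $\tau$ lowers the time by $2$, and the shift raises it by the Coxeter number $\mathsf h$. Dimensions of Hom spaces are computed by knitting.

A pair $(i,t)$ of the opposite parity labels the \emph{mesh} from $(i,t-1)$ to $(i,t+1)$. We put $\delta(i,t)=\delta(Z)$ if $Z=(i,t+1)$ is a module, and $\delta(i,t)=0$ otherwise. By the Auslander--Reiten formula,
$$\delta(Z)=[U\oplus V,\tau Z]-[X,\tau Z].$$
Hence $\delta(i,t)=0$ unless $U\preceq(i,t-1)$ and $(i,t+1)\preceq V$. Meshes satisfying these two conditions are called \emph{inner}.

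In the split Grothendieck group, the relations given by the Auslander--Reiten sequences form a basis of the kernel of $\mathbf{dim}$. The numbers $\delta(i,t)$ are the coordinates of $[U\oplus V]-[X]$ in this basis. Thus the multiplicity of a vertex in $X$, minus its multiplicity in $U\oplus V$, is
\begin{equation}\label{Eq:mesh}
m(i,t)=\sum_{j\text{ adjacent to }i}\delta(j,t)-\delta(i,t-1)-\delta(i,t+1).
\end{equation}

\begin{remark}
The basis just described consists of the vectors $\bv_p$. So Corollary \ref{Cor:cone} and \cite[Lemma 3]{FFR} show that the equivalence in Theorem \ref{Thm:main}(2) also holds for adapted decompositions in type $\tt E$.
\end{remark}

\subsection{Proof of Theorem \ref{Thm:quiver}: types $\tt E_7$ and $\tt E_8$}
Let $Q$ have $r=7$ or $8$ nodes. The nodes $1,\ldots,r-2$ span a diagram of type $\tt D_5$ or $\tt E_6$, with Coxeter number $T=8$ or $12$. Let $U=(4,0)$ be projective, and let $V=(4,T)$. This is a module, since every $\tau$-orbit contains $9$, respectively $15$, modules.

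Let $\delta_0$ be the function $[(4,1),-]$ for the smaller diagram, viewed as a function on meshes and extended by zero. It ends at $(4,T-1)$. In row $r-2$ it equals $1$ at the times $2,4,6$ for $r=7$, and at the times $3,5,7,9$ for $r=8$; it vanishes in the rest of that row. By \eqref{Eq:mesh}, $\delta_0$ is the function $\delta$ of the direct sum of the modules $(r-1,t)$ over these times.

Now replace the second of these summands by the two ends of the mesh in row $r$ of which it is the middle term. We obtain
$$\begin{array}{ll}
X=(6,2)\oplus(7,3)\oplus(7,5)\oplus(6,6)&\text{in type }\tt E_7,\\
X=(7,3)\oplus(8,4)\oplus(8,6)\oplus(7,7)\oplus(7,9)&\text{in type }\tt E_8.
\end{array}$$
The dimension vector is unchanged. Every summand $(j,t)$ satisfies $j-4\le t\le T-(j-4)$, so \eqref{Eq:hyp} holds. But $\delta(7,4)=-1$, respectively $\delta(8,5)=-1$. Hence $X$ is not an extension of $V$ by $U$.

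For instance, orient $\tt E_7$ towards the node $4$. The dimension vectors of $U$, $V$ and the summands of $X$ are those in the identity
$$0001000+1234321=0001110+0001111+0111000+1122100.$$

\subsection{Proof of Theorem \ref{Thm:quiver}: types $\tt A$, $\tt D$ and $\tt E_6$}
Assume \eqref{Eq:hyp}, and let $t_U,t_V$ be the times of $U,V$. If $\operatorname{Ext}^1(V,U)$ vanished, $U\oplus V$ would be rigid, and semicontinuity would give $[V,X]\ge[V,U\oplus V]=1$. This is false, so $V\prec U[1]$ and
\begin{equation}\label{Eq:time}
t_V-t_U<\mathsf h.
\end{equation}
If the mesh $(i,t)$ is inner, then a vertex $(j,s)$ with $|s-t|\le\dist(i,j)$ is neither $U$ nor $V$. Hence $m(j,s)\ge0$ for such vertices. We use this whenever we sum \eqref{Eq:mesh} below.

Let $j_1,\ldots,j_{r+1}$ be a chain of nodes such that $j_1$ is a leaf and $j_2,\ldots,j_r$ have two neighbours. Then \eqref{Eq:mesh} telescopes to
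\begin{equation}\label{Eq:arm}
\sum_{p=1}^r m(j_p,t\mp(r-p))=\delta(j_{r+1},t)-\delta(j_r,t\pm1)-\delta(j_1,t\mp r).
\end{equation}
The left hand side is non-negative if $(j_{r+1},t)$ is inner. So non-negativity of $\delta$ propagates from the row of a leaf along the chain, and it suffices to treat the leaves.

Suppose next that there are three leaves $x,y,z$, and that $x$ is adjacent to the branch node $o$. Add $m(o,t)$ to \eqref{Eq:arm} for the arm of $y$ at time $t-1$ (upper signs) and for the arm of $z$ at time $t+1$ (lower signs). For an inner mesh $(x,t)$ this gives
\begin{equation}\label{Eq:short}
\delta(x,t)\ge\delta(y,t-\dist(x,y))+\delta(z,t+\dist(x,z)).
\end{equation}

\emph{Type ${\tt A}_n$.} Here one leaf is enough. Let $U$ and $V$ lie in rows $i$ and $j$. An inner mesh in row $1$ forces $t_V-t_U\ge i+j$, and one in row $n$ forces $t_V-t_U\ge2\mathsf h-i-j$. By \eqref{Eq:time}, $\delta$ vanishes on one of these two rows.

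\smallskip
\emph{Type ${\tt D}_n$.} It suffices to treat row $1$, since \eqref{Eq:short} with $y=1$ and descending induction on $t$ then handle the rows $n-1$ and $n$.

Put $e=n-1$. Label the vertex $(i,t)$ by the interval $[p,r]$ with $p+r=t$ and $r-p=\min(i,e)$, choosing the parities so that $p$ and $r$ are integers. An arrow raises one endpoint by $1$, and the shift raises both by $e$. Let $U$ and $V$ have labels $[a,b]$ and $[c,d]$. Then $c\le a+e$ and $d\le b+e$, and one of these inequalities is strict. The label $[p,r]$ of a summand of $X$ satisfies $a\le p\le c$ and $b\le r\le d$, and differs from $[a,b]$.

For $z\in\frac12+\mathbb Z$, let $g_z$ vanish on the vertices whose label does not contain $z$. On the other vertices let it be $\frac12$ in the rows $n-1,n$ and $1$ elsewhere. The function $\sum_{\nu\in\mathbb Z}(-1)^\nu g_{z+\nu e}$ is additive on meshes, hence linear in the dimension vector. Consequently
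\begin{equation}\label{Eq:gz}
g_z(X)=g_z(U)+g_z(V)\qquad\text{if }d-e<z<a+e.
\end{equation}

An inner mesh in row $1$ goes from $[x-1,x]$ to $[x,x+1]$, with $b\le x\le c$. The value of $\delta$ on it is $\chi(U)-\chi(X)$, where $\chi$ is the dimension of the space of maps to the vertex $[x-1,x]$. Knitting shows that $\chi$ equals $1$ on the labels with $r=x$ or $p=x-e$, and $0$ elsewhere. For a summand of $X$, the equality $p=x-e$ forces $p=a$, and then $r>b$.

Suppose $b<c$. By duality we may assume $x>b$. By \eqref{Eq:gz}, no summand contains a half-integer between $b$ and $c$. But a summand with $r=x$ would contain $x-\frac12$, and one with $p=x-e$ would contain $b+\frac12$. Hence $\chi(X)=0$.

Suppose $b=c=x$. By duality we may assume $d<b+e$. No summand has $p=x-e$, since then $r\le x=b$. So every summand counted by $\chi$ has $r=x$ and length less than $e$. With $z=x-\frac12$, \eqref{Eq:gz} gives
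$$\chi(X)\le g_z(X)=g_z(U)\le1=\chi(U).$$

\emph{Type $\tt E_6$.} By \eqref{Eq:short}, it suffices to treat the rows $1$ and $6$. For an inner mesh $(1,t)$, sum \eqref{Eq:mesh} over the eight vertices $(3,t)$, $(2,t)$, $(4,t\pm1)$, $(5,t\pm2)$, $(6,t\pm3)$. This gives
$$\delta(1,t)\ge\delta(6,t-4)+\delta(6,t+4),$$
and the same holds with $1$ and $6$ exchanged. Suppose that $\delta$ has a negative value in one of these rows. After flipping the diagram and translating the time, we may assume that $\delta(1,0)$ and $\delta(6,4)$ are both negative. With $\chi^-=[-,(1,-1)]$ and $\chi^+=[(6,5),-]$, this means
$$\chi^-(X)>\chi^-(U),\qquad\chi^+(X)>\chi^+(V).$$
In particular $U\prec(1,-1)$ and $(6,5)\prec V$. By \eqref{Eq:time}, we have $t_V\le7$ or $t_U\ge-3$. Duality followed by the flip acts by $t\mapsto4-t$ and exchanges these cases. So we may assume $t_V\in\{6,7\}$, and then $t_U\ge-5$.

Let $H=\langle(4,-3),-\rangle$ be given by the Euler form. Knitting yields the following:
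\begin{itemize}
\item $H\ge0$ at the times $-4,\ldots,7$, and $H\le0$ at the times $-5,-4$;
\item at times $\le7$, $\chi^+$ is the indicator function of $\{(6,5),(5,6),(4,7)\}$;
\item at times $\ge-3$, $\chi^-$ is the indicator function of $\{(1,-1),(3,-2),(4,-3)\}$;
\item $H=1$ at these six vertices, and $H(6,7)=H(1,-3)=0$.
\end{itemize}
Since $V$ is one of $(5,6),(4,7),(6,7)$, we have $H(V)=\chi^+(V)$. Then
$$H(U)+H(V)=H(X)\ge\chi^+(X)>H(V),$$
so $H(U)>0$ and $t_U\ge-3$. Hence $U$ is one of $(3,-2),(4,-3),(1,-3)$, and $H(U)=\chi^-(U)$. We conclude that
$$H(X)\ge\chi^-(X)+\chi^+(X)>H(U)+H(V),$$
a contradiction. This completes the proof of Theorem \ref{Thm:quiver}.

\begin{thebibliography}{99}

\bibitem{ARS}
M.~Auslander, I.~Reiten, S.~Smal\o,
\emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.

\bibitem{B}
K.~Bongartz,
\emph{On degenerations and extensions of finite dimensional modules}, Adv. Math. 121 (1996), 245--287.

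\bibitem{Bou}
N.~Bourbaki,
\emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

\bibitem{CHP}
A.~Carotenuto, C.~Hohlweg, P.~Papi,
\emph{Convex orders in root systems and quantum tangent spaces}, arXiv:2610.35091.

\bibitem{EL}
B.~Elek, J.-H.~Lu,
\emph{Bott--Samelson varieties and Poisson Ore extensions}, arXiv:1601.00047.

\bibitem{FFR}
X.~Fang, G.~Fourier, M.~Reineke,
\emph{Cones from quantum groups to tropical flag varieties}, arXiv:1911.11828.

\bibitem{H}
D.~Happel,
\emph{Triangulated categories in the representation theory of finite dimensional algebras}, Cambridge University Press, 1988.

\bibitem{J}
J.~C.~Jantzen,
\emph{Lectures on quantum groups}, Graduate Studies in Mathematics 6, Amer. Math. Soc., 1996.

\bibitem{LS}
S.~Levendorskii, Y.~Soibelman,
\emph{Some applications of quantum Weyl groups}, J. Geom. Phys. 7 (1990), 241--254.

\bibitem{LM}
J.-H.~Lu, M.~Matviichuk,
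\emph{Deformations of $T$-log-symplectic log-canonical Poisson structures and symmetric Poisson CGL extensions}, arXiv:2503.05644.

\bibitem{Y}
M.~Yakimov,
\emph{Invariant prime ideals in quantizations of nilpotent Lie algebras}, Proc. London Math. Soc. 101 (2010), 454--476.

\end{thebibliography}
\end{document}
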